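\documentclass[aps,amssymb,amsmath,prl,twocolumn]{revtex4}
\begin{document}

\title{Exact Subextensive Scaling in an Athermal, Quasistatic Lattice Model of Plastic Shear Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the steady quasistatic flow of a two-dimensional elastoplastic model with the full Eshelby interaction, when the spread of yield thresholds is smaller than the stress one rearrangement passes to its neighbor. Every avalanche is proved to consist of complete lines of slip along the axes of the cell. If the threshold density starts as a power $k-1$ at its lower edge, energy drops are linear in the cell length $L$ for $k\le1$. For $k>1$ the lines trigger one another critically: the size exponent is $3/2$, the mean size scales as $L^{1+(1-1/k)/3}$ and the cutoff as $L^{1+2(1-1/k)/3}$. The exponents thus vary continuously with the disorder, while the geometry stays the same.
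\end{abstract}
\maketitle

A slowly sheared amorphous solid flows through avalanches of local rearrangements. In simulations of soft disks, Maloney and Lema\^{\i}tre found that these organize into transient lines of slip, and that the mean energy drop grows like the length $L$ of the cell~\cite{ML}. Later work described avalanche sizes by a power law $S^{-\tau}$ with a cutoff $S_c\sim L^{d_f}$. In two dimensions, particle simulations~\cite{SR} and elastoplastic lattice models~\cite{BVR,Lin,TVM,FJ} give $\tau\approx1.3$ and $d_f$ between $0.9$ and $1.1$. These values are measured, and their robustness has been taken as evidence for a single universality class~\cite{Bud,TVM,FJ}.

Analytical work has followed a different route. Mean-field models replace the elastic interaction by a uniform coupling or by a noise~\cite{Dahmen,Jagla,LW}, so they contain no lines of slip. Such lines are known to be zero modes of the elastic kernel~\cite{TPRV}, and scaling arguments have been built on the assumption that they are the elementary events~\cite{LC,TVM18}. We know of no derivation of the steady-state exponents of a finite-dimensional model with this kernel.

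Two questions are therefore open. Can the lines be derived from the local dynamics? If they can, does linear scaling follow?

Here we answer both for the lattice model with narrowly distributed thresholds. We prove (i) that each cascade of quadrupolar events completes a line across the cell, in an explicit and sharp range of disorder; (ii) that the linear law is exact for one class of threshold distributions; and (iii) that it fails for another, whose exponents we determine.

Each site $r$ of a periodic $L\times L$ lattice carries an integer plastic strain $p(r)$, initially zero, with spatial mean $\bar p$. At applied strain $\gamma$ the mean stress is $\bar\sigma=\gamma-\bar p$, and
\begin{align}
\sigma(r)&=\bar\sigma+\sum_{r'}G_L(r-r')\,p(r'),\\
G_L(r)&=-\frac1{L^2}\sum_{q\ne0}\frac{4a_xa_y}{(a_x+a_y)^2}\,e^{iq\cdot r},
\label{kernel}
\end{align}
where $a_{x,y}=1-\cos q_{x,y}$. This is the usual lattice Eshelby kernel~\cite{FJ}. The elastic energy is $U=\frac12L^2\bar\sigma^2-\frac12\sum pG_Lp$. A complete row or column of slip creates no internal stress, and only lowers $\bar\sigma$ by $1/L$.

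Each site also carries an independent \emph{mark} $u$, uniform on $[0,L]$, which sets its threshold
\begin{equation}
\sigma_0+w\,(u/L)^{1/k}.
\end{equation}
Here $\sigma_0>1$, $w>0$ and $k>0$ are fixed. Thresholds are uniformly distributed for $k=1$, and have the lower tail of a Weibull law of modulus $k$ in general. A site is unstable when its stress reaches its threshold. When it fails, $p$ increases by one and its mark is redrawn.

Relaxation proceeds at fixed $\gamma$ by steepest descent. The unstable site that releases the most energy, namely the one with the largest stress, fails first, and ties are broken uniformly at random. When no site is unstable, the avalanche is over and $\gamma$ is raised until one is. The size $S$ is the number of failures. Throughout, $L$ is large and
\begin{equation}
w<2-6/\pi=0.0901\ldots
\label{cond}
\end{equation}

\begin{table}[b]
\caption{The kernel $G(x,y)$ of the infinite lattice. It is even in each argument and symmetric under their exchange.}
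\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccr}
$(0,0)$ & $-2/\pi$ & $-0.63662$\\
$(1,0)$ & $2-6/\pi$ & $0.09014$\\
$(2,0)$ & $16-50/\pi$ & $0.08451$\\
$(3,0)$ & $114-358/\pi$ & $0.04506$\\
$(4,0)$ & $768-7238/(3\pi)$ & $0.02435$\\
$(1,1)$ & $6/\pi-2$ & $-0.09014$\\
$(2,1)$ & $94/(3\pi)-10$ & $-0.02629$\\
$(2,2)$ & $4-38/(3\pi)$ & $-0.03193$\\
$(3,1)$ & $754/(3\pi)-80$ & $0.00188$\\
$(3,2)$ & $26-1226/(15\pi)$ & $-0.01653$\\
$(3,3)$ & $94/(5\pi)-6$ & $-0.01577$
\end{tabular}
\end{ruledtabular}
\end{table}

We begin with the field of a single rearrangement. Let $G$ be the kernel for $L=\infty$, and $g_n=G(n,0)$. Write $q=q_y$, $\sinh(\kappa/2)=\sin(q/2)$ and $t=\tanh(\kappa/2)$. The fraction in (\ref{kernel}) is $4a_y\partial_{a_y}[a_y/(a_x+a_y)]$, and the bracket has Fourier transform $te^{-\kappa|x|}$ in $q_x$. Since $a_y\partial_{a_y}=t\partial_\kappa$,
\begin{equation}
G(x,y)=-\frac4\pi\int_0^\pi t\,\partial_\kappa\big(te^{-\kappa|x|}\big)\cos(qy)\,dq .
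\label{rep}
\end{equation}
Taking $\cos(q/2)$ as the variable makes these integrals elementary and gives Table~\ref{tab}. Three properties control the remaining values.

First, \emph{$g_n$ is positive and decreasing for $n\ge1$.} Put $\omega=\tan(q/2)$, so that $t\,dq=\omega\,d\kappa$, and let $\kappa_0$ be the largest value of $\kappa$. Integration by parts gives
\[
e^{\kappa_0n}g_n=\frac4\pi\int_0^\infty\big[t(\kappa)e^{(\kappa_0-\kappa)n}-t(\kappa_0)\big]\,d\omega ,
\]
which increases with $n$. The same formula holds for $g_n-g_{n+1}$, with $t$ replaced by $t(1-e^{-\kappa})$. Both quantities are positive at $n=1$, hence for all $n\ge1$.

Second, \emph{$|G(x,y)|<0.032$ for $x\ge4$.} The function $I=4t\partial_\kappa(te^{-\kappa x})=2t(1-t^2-2xt)e^{-\kappa x}$ has positive part $I_+\le2t(1-t^2)(1-2xt)_+$. Also $dq=2dt/[(1-t^2)\sqrt{1-2t^2}]$. Therefore
\[
|G(x,y)|\le g_x+\frac2\pi\int_0^\pi I_+\,dq\le g_4+\frac{\sqrt{32/31}}{3\pi x^2}<0.032 .
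\]
With the table, this shows that $G<0.032$ off the axes and $|G|\le g_1$ away from the origin.

Third, let $D(X,y)=\sum_{x>X}G(x,y)$, with $X$ a half-integer, be the field of a half-infinite line. Then
\begin{equation}
|D(X,y)|<0.0987\qquad(y\ne0).
\label{off}
\end{equation}
Indeed $D$ is odd in $X$, because rows of $G$ sum to zero. For $X>0$, summing (\ref{rep}) gives
\[
D=\frac2\pi\int_0^\pi t\left[-\partial_\kappa\frac{e^{-\kappa X}}{\cosh(\kappa/2)}\right]\cos(qy)\,dq .
\]
The bracket is positive, so $|D(X,y)|\le D(X,0)$. For $X\ge7/2$ this is at most $1/\pi-g_1-g_2-g_3<0.0987$. For $X\le5/2$ we use $D=-\frac12G(0,y)-\sum_{0<x<X}G(x,y)$, which is at most $0.08$ in modulus by the table and the second property.

These bounds carry over to the periodic cell. Let $D_L$ be odd in $X$, with $D_L(x-\frac12,y)-D_L(x+\frac12,y)=G_L(x,y)$. It is the discrete Fourier transform of a function that is continuous except at $q=0$, where it is $O(1/|q|)$ and so integrable. Approximating this function in $L^1$ by trigonometric polynomials shows that $D_L=D+o(1)$, uniformly in $|X|,|y|\le L/2$.

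We can now state how rearrangements organize in space. \emph{A failure in a state of uniform stress is followed by exactly one failure at every other site of its row or of its column, with no other failure in between. The two orientations are equally likely, independently of the past.} The stress is then uniform again, so every avalanche is a sequence of complete lines.

To prove this, suppose that $n$ consecutive sites of a row have failed, leaving a gap of $m=L-n$ sites. We list internal stresses, omitting terms $o(1)$. Set $h(j)=g_j+\dots+g_{j+n-1}$. Since $D_L(X,0)\simeq D(X,0)-D(L-X,0)$ for $0<X<L$, the $j$th site of the gap carries $h(j)+h(m+1-j)$. The two tips of the segment, $j=1$ and $j=m$, thus carry at least $h(1)$. For $2\le j\le(m+1)/2$ they exceed site $j$ by
\[
\sum_{i=1}^{j-1}\big(g_i-g_{i+n}-g_{m-i}+g_{m-i+n}\big).
\]
If $m\ge L/2$, the last two terms sum to $o(1)$, leaving at least $g_1-g_{n+1}$. If $n\ge L/2$, the second and fourth terms sum to $o(1)$, leaving at least $g_1-g_{m-1}$.

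Sites that have already failed carry no positive stress, since the field of the segment is minus that of the gap. Sites outside the row carry at most $g_1+0.032(n-1)$ for $n=2,3$, and at most $0.1974$ for any $n$ by (\ref{off}). On the other hand $h(1)$ exceeds $0.174$, $0.219$ and $0.244$ for $n=2$, $n=3$ and $n\ge4$. Hence for $2\le n\le L-4$ the tips lead every other site by at least
\begin{equation}
g_1-g_3=0.0450\ldots
\label{margin}
\end{equation}
When at most three sites of the row remain, each carries at least $2/\pi-2g_1>0.45$, and all other sites at most $3g_1<0.28$. For $n=1$, the four nearest neighbors are exactly tied and lead by $g_1-g_2$, so the tie selects the orientation fairly.

Finally, the leading site is always unstable. The first failure required $\bar\sigma\ge\sigma_0$, so the leader has stress at least $\sigma_0+g_1-o(1)>\sigma_0+w$. This completes the proof. Condition (\ref{cond}) is sharp: for $w>g_1$ one threshold can lie more than $g_1$ below all the others, and its site then fails alone.

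The lines do not depend on exact ties. If instead the site farthest above its threshold fails first~\cite{BVR}, then (\ref{margin}) still forces complete lines for $w<g_1-g_3$. The only new case is a second failure two sites from the first, along an axis. The site in between then carries $2g_1$ and all others at most $g_1+g_3$, so it fails next.

We turn to the statistics, for steepest descent. A line started at mean stress $\bar\sigma\in[\sigma_0,\sigma_0+w]$ releases the energy $L\bar\sigma-\frac12$. The energy drop $\Delta U$ of an avalanche is therefore proportional to $S$, within fixed bounds, and the number of lines $\ell=S/L$ is at most $wL+1\le L$.

Steady-state frequencies $P$ and averages $\langle\cdot\rangle$ are taken over the disorder and the first $n$ avalanches, with $n\to\infty$ before $L\to\infty$. All bounds hold for both upper and lower limits in $n$. \emph{Negligible} means smaller than any power of $L$. Positive constants $c,C$ do not depend on $L$, and $\asymp$ means equality up to such constants.

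\emph{For $k\le1$, all but a negligible fraction of avalanches are single lines, and}
\begin{equation}
\langle S\rangle=L+o(1),\qquad\langle\Delta U\rangle=\sigma_0L+O(1).
\label{linear}
\end{equation}
\emph{For $k>1$, put $\delta=L^{-(1-1/k)/3}$. Then}
\begin{align}
P(\ell\ge j)&\le Cj^{-1/2}e^{-c(\delta^2j)^3}+\text{negligible},\label{upper}\\
P(\ell\ge j)&\ge c\,j^{-1/2}\qquad(1\le j\le\delta^{-2}).\label{lower}
\end{align}
Thus $\tau=3/2$, and summing over $j$ gives
\begin{align}
\langle\Delta U\rangle\asymp\langle S\rangle&\asymp L^{1+\frac13(1-1/k)},\\
S_c\equiv\langle S^2\rangle/\langle S\rangle&\asymp L^{1+\frac23(1-1/k)}.\label{df}
\end{align}

To derive these laws, define the \emph{level} $Y=L[(\bar\sigma-\sigma_0)_+/w]^k$. Between lines, a site is unstable exactly when its mark is at most $Y$. One such site, chosen at random, triggers its row or column, and the $L$ marks there are redrawn. This lowers $Y^{1/k}$ by $L^{1/k-1}/w$, or to zero. If no unstable site is left, $Y$ rises to the smallest mark and a new avalanche starts. The process resembles the random-neighbor Bak--Sneppen model~\cite{FSB}, except that a line can erase other unstable sites.

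Call the marks drawn in the $i$th line \emph{family} $i$. The initial rows also count as families. Give each family a sequence of fair coins, which decide whether the successive lines it triggers run across its own line or along it. A line across removes only the trigger from the family. The first line along, say number $\Gamma_i$, removes the whole family. If $J_i(u)$ is the number of its marks at most $u$, set
\[
\xi_i(u)=\min\{J_i(u),\Gamma_i\}.
\]
These variables are independent for different $i$, with bounded exponential moments for $u\le2$. Since $J_i$ is binomial and $\Gamma_i$ geometric,
\begin{equation}
\mathbb E\,\xi(u)=2\,\mathbb E(1-2^{-J})=2(1-e^{-u/2})+O(1/L).
\end{equation}
The mean crosses one at $u_c=2\ln2$.

The marks at most $u$ in family $i$ trigger at most $\xi_i(u)$ lines. Call the family \emph{spoiled} if one of these marks is erased by a line that another family triggered. An unspoiled family that has lost all these marks has triggered at least $\xi_i(u)$ lines.

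Spoiling is rare among young families. Fix the state at some time, and follow the next $M\le L/2$ lines. Triggers are chosen from the values of the marks alone. We may therefore hide the position of each new mark until it triggers or is erased. The hidden marks of a family remain uniformly permuted over at least $L/2$ positions, independently of other families. A foreign line across the family thus erases a given mark with probability at most $2/L$. A foreign line along it needs a younger trigger, which lies on that line with probability at most $2/L$. Put $\Lambda=\ln^2L$. Up to a negligible probability all $J_i(2)\le\Lambda$, and each step then spoils each new family with conditional probability at most
\begin{equation}
4\Lambda/L .
\label{spoil}
\end{equation}
Reveal each trigger position, and then the families one at a time. The number spoiled is a sum of indicators whose conditional probabilities total at most $\mu=4\Lambda M^2/L$. By the exponential Markov inequality it exceeds $3\mu$ with probability at most $e^{-\mu}$.

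The rest of the proof has four steps.

(a) \emph{For fixed $0<\alpha<1/3$, a negligible fraction of avalanches starts above $u_*=u_c+L^{-\alpha}$.} Take $M=\lceil L^{2/3}\rceil$, and suppose that no mark at most $u_*$ is left after a given line. The last $M$ families have triggered fewer than $M$ lines, so
\[
M>\sum_i\xi_i(u_*)-\Lambda\times(\text{number spoiled}).
\]
Up to negligible probabilities, the sum exceeds $M+cL^{2/3-\alpha}$ by Chernoff's bound, and the last term is $O(\Lambda^2L^{1/3})$. This is a contradiction. The estimate is uniform in time, and $n$ avalanches contain at most $nL$ lines, so (a) follows.

For $k\le1$ we have $L^{1/k-1}/w>2^{1/k}$, so one line brings any level below $2$ to zero. With (a), this proves (\ref{linear}). From now on $k>1$ and $u_*=u_c+\delta$, and each line lowers $Y^{1/k}$ by $\delta^3/w$.

We need one random-walk estimate. Let $W_n=\sum_{i\le n}[\xi_i(u_*)-1]$, and let $\mathcal A_n$ be the event that $W_1,\dots,W_n\ge0$. For $0<\lambda\le1$,
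\begin{equation}
\mathbb E\big[e^{\lambda W_n};\mathcal A_n\big]\le\frac C{n\lambda}\,e^{Cn(\lambda\delta+\lambda^2)} .
\label{walk}
\end{equation}
To see this, prepend a step $+1$, which has probability at least $c$ and makes all partial sums positive. By the cycle lemma~\cite{Takacs}, at most $W_+$ cyclic shifts of a sequence of integers with sum $W$ have that property. The left side is thus at most $(C/n)\,\mathbb E[(W_{n+1})_+e^{\lambda W_{n+1}}]$. Now use $W_+\le e^{\lambda W}/\lambda$ and the fact that the steps have mean at most $C\delta$.

(b) Fix a floor $u=u_c-\epsilon$ with $C_0\delta\le\epsilon\le u_c$, where $C_0$ is a large constant. Cut the sequence of lines into \emph{cycles}, opening a new one whenever an avalanche starts above $u$. \emph{Given the past, a cycle opened at a level at most $u_*$ has $j$ or more lines with probability at most}
\begin{equation}
Cj^{-1/2}e^{-cj\eta^2},\qquad\eta=\min(\delta^3j,\epsilon).
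\label{cycle}
\end{equation}
The level never returns above its opening value during the cycle. Every line after the first is therefore triggered by a family of the same cycle. The $i$th line occurs at a level at most $v_i$, where
\[
v_i^{1/k}=\max\{u^{1/k},\,u_*^{1/k}-(i-1)\delta^3/w\}.
\]
So the walk with steps $\xi_i(v_i)-1$ must stay nonnegative for $j-1$ steps. If $j\le C_0\delta^{-2}$, use $v_i\le u_*$ and (\ref{walk}) with $\lambda=j^{-1/2}$. For larger $j$, the steps with $i>j/2$ have mean at most $-c\eta$. Apply (\ref{walk}) to the first half of the walk and Chernoff's bound to the second. The probability is at most
\[
\frac C{j\lambda}\exp\big[Cj(\lambda\delta+\lambda^2)-cj\lambda\eta\big].
\]
Since $\eta\ge C_0\delta$, taking $\lambda$ to be a small multiple of $\eta$ gives (\ref{cycle}).

For $u=0$ the cycles are the avalanches, and one that starts below $u_*$ has at most $C\delta^{-3}$ lines. Hence (a) and (b) prove (\ref{upper}).

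(c) \emph{Fix $B$ and let $j\le\delta^{-2}$. Given the past, an avalanche starting at a level $y$ with $\max(1,u_c-Bj^{-1/2})\le y\le u_*$ has $\ell\ge j$ with probability at least $c_Bj^{-1/2}$.} Marks at most $u=y-C\delta^3j$ stay unstable during its first $j$ lines. If it stops earlier and no family is spoiled, the walk $W'$ with steps $\xi_i(u)-1$ has reached $-1$ before time $j$.

The steps of $W'$ are at least $-1$, so it first reaches $-1$ at time $i$ with probability $\Pr(W'_i=-1)/i$~\cite{Dwass}. They are aperiodic, with mean $O(j^{-1/2})$ and variance bounded below. By the local limit theorem, this probability is at least $c_Bi^{-3/2}$ for $j\le i\le2j$. Summing gives $c_Bj^{-1/2}$.

It remains to subtract the probability of spoiling. After $i$ lines, the avalanche's families have triggered $i-1$ lines. Each family that still holds a mark at most $u$ has triggered fewer than its $\xi(u_*)$, so there are at most $W_i+1$ such families. Equation (\ref{walk}) with $\lambda=i^{-1/2}$ gives $\mathbb E[W_i+1;\mathcal A_i]\le C$. By (\ref{spoil}), the probability of any spoiling is at most
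\[
C\Lambda j/L\le C\Lambda L^{-1/k}j^{-1/2},
\]
which is $o(j^{-1/2})$. This proves (c).

(d) \emph{For large $B$, the fraction of avalanches starting below $u_c-B\delta$ is at most $Ce^{-cB^3}$, plus a negligible term.} Let $f$ be the fraction starting between $u_c-2\epsilon$ and $u_c-\epsilon$, with $\epsilon\ge B\delta$. Their mean number of lines is at least $c/\epsilon$. This follows from (c) with $j=\lfloor\epsilon^{-2}\rfloor$, and is trivial for $\epsilon>0.1$.

Now place the floor at $u_c-\epsilon/2$. The level needs $c\epsilon/\delta^3$ lines to fall from there to $u_c-\epsilon$, so all these avalanches lie in cycles at least that long. There is at most one cycle per avalanche. Summing (\ref{cycle}) over such lengths gives
\[
cf/\epsilon\le C\epsilon^{-1}e^{-c(\epsilon/\delta)^3}+\text{negligible}.
\]
The last term accounts for the cycles opened above $u_*$, which are rare by (a). Their mean length is $O(L^3)$ by Wald's identity: after their first avalanche, lines are triggered either by the $L^2$ marks then present or by new families, each supplying at most $1-c\epsilon$ lines on average. For the same reason the stretch before the first cycle has finite mean, and does not affect the steady state. Summing over $\epsilon=B\delta,2B\delta,4B\delta,\dots$ proves (d).

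By (a) and (d), at least half of the avalanches start within $B\delta$ of $u_c$ when $B$ is large. Then (c) gives (\ref{lower}), and the proof is complete.

The same steps give the limiting distribution for $k>1$. The starting level tends to $u_c$, so avalanches begin at $\bar\sigma\simeq\sigma_0+w(2\ln2/L)^{1/k}$. For fixed $j$, the walks $W$ and $W'$ agree for $j$ steps, and no family is spoiled, with probability tending to one. Their common step plus one has the limiting generating function
\[
\psi(z)=1-\frac{2(1-z)(1-2^{z-2})}{2-z},
\]
with variance $2(1-\ln2)$. Therefore
\begin{equation}
\lim_{L\to\infty}P(\ell=j)=\frac{[z^{j-1}]\,\psi(z)^j}{j}\sim\frac{j^{-3/2}}{\sqrt{4\pi(1-\ln2)}},
\end{equation}
where the last form holds for large $j$. In particular, a quarter of the avalanches are single lines.

These results both confirm and qualify the picture of Maloney and Lema\^{\i}tre~\cite{ML}. In this model, their lines of slip with fluctuating orientation follow from the Eshelby kernel, and their linear law is exact for $k\le1$. However, the geometry does not imply the law. For $k>1$ the stress relieved by one line is small compared with the range of the active thresholds, and many lines fire in one event. For $k=2$, for example, $\langle\Delta U\rangle\asymp L^{7/6}$ and $d_f=4/3$. The cutoff arises from a critical walk under a slowly growing negative drift, a mechanism known from epidemics and random graphs~\cite{Aldous}. That a slipped segment concentrates stress at its tips is likewise familiar from fracture arguments for shear bands~\cite{Pop}. The estimates above make this exact on the lattice, from one site to the whole cell.

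Our exponents also differ from those of earlier lattice simulations~\cite{Lin,TVM,FJ}. By (\ref{df}), $d_f$ takes every value in $[1,5/3)$, so no single set of exponents describes all two-dimensional models with this kernel. This does not contradict those simulations, which use broad thresholds or variable slips and show many events smaller than a line. Our proofs require narrow thresholds, equal slips, a stress-free initial state and sequential relaxation, and the statistical laws are proved for steepest descent only. They do not determine the exponents at strong disorder or in particle systems.

In summary, we have derived system-spanning lines of slip and their finite-size scaling from local elastoplastic rules, keeping the long-range, sign-changing interaction exactly. The scaling is subextensive for every $k$. The linear law is the lowest member of a continuous family, selected by the statistics of the weakest sites.

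\end{document}
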